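\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
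\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\reg}{\mathrm{reg}}

\title{On Rational Images of Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which varieties are dominated by Mori dream spaces under rational maps.
First we settle this for very general complete intersections of high degree in smooth projective toric varieties. Such a variety is dominated by a Mori dream space if and only if it is birational to one, and this is decided by a simple condition on the fan.
Secondly we show that every rational map from a $\bQ$-factorial variety, however singular, to a very general complete intersection of high degree in a complete flag variety is a morphism. It follows that every regular smooth projective variety of dimension at least two has a smooth finite cover with the same fundamental group which receives no non-constant rational map from a Mori dream space.
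Finally we relate both phenomena, for surfaces, to products of divisors in the Chow group of zero-cycles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mori dream spaces were introduced by Hu and Keel \cite{HK}. They are the $\bQ$-factorial projective varieties with finitely generated divisor class group and finitely generated Cox ring. They include $\bQ$-factorial varieties of Fano type \cite{BCHM}, and also every normal projective variety whose class group is finitely generated of rank one. In particular the definition allows very bad singularities and every Kodaira dimension.

Okawa \cite{Oka} proved that a normal $\bQ$-factorial projective variety is a Mori dream space as soon as it is the image of one under a morphism. For rational maps the same statement is false, because a blow-up of a Mori dream space need not be one. This example is birational to a Mori dream space, so it leaves open the birational form of the theorem.

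\begin{question}\label{q:main}
Which varieties admit a dominant rational map from a Mori dream space? Are all of them birational to Mori dream spaces?
\end{question}

It is necessary that the variety be regular, that is, $H^1(Y,\cO_Y)=0$ for a smooth projective model $Y$. The usual ways to disprove finite generation, by a non-polyhedral cone or by a nef divisor which is not semi-ample, concern one model at a time. Here we have to deal with all birational models and all their covers at once.

We answer Question \ref{q:main} for very general complete intersections of high degree in toric varieties. Let $A$ be a regular smooth projective variety with a very ample divisor $H$. By a \emph{very general complete intersection of high degree} and codimension $h\ge 1$ in $A$ we mean the intersection $Y$ of very general members of $|a_1H|,\dots,|a_hH|$, where the $a_i$ are sufficiently large in terms of $(A,H)$. We always assume $\dim Y\ge 2$. Then $Y$ is regular by the Lefschetz theorem.

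\begin{theorem}\label{th:main}
Let $A$ be a smooth projective toric variety with fan $\Sigma$ in $N_{\bR}$, and $Y\subset A$ a very general complete intersection of high degree and codimension $h$. The following conditions are equivalent.
\begin{enumerate}
\item There is a dominant rational map $X\dashrightarrow Y$ from a Mori dream space $X$, of any dimension.
\item $Y$ is birational to a Mori dream space.
\item There is a set $I$ of rays of $\Sigma$ which spans $N_{\bR}$ as a convex cone, such that every subset of $I$ with at most $h+1$ elements spans a cone of $\Sigma$.
\end{enumerate}
\end{theorem}

For example, a very general hypersurface of high degree in $\bP^1\times\bP^n$, $n\ge 2$, is simply connected and has Picard number two, but it is not dominated by any Mori dream space. In particular it is not stably birational to one.

Our second result shows that an obstruction can already be seen locally on the source. We say that a projective variety $Y$ has the \emph{extension property} if every rational map from a normal $\bQ$-factorial variety to $Y$ is a morphism. Nothing else is assumed on the singularities of the source. The spectrum of the Cox ring of a Mori dream space is $\bQ$-factorial, and it follows that every rational map from a Mori dream space to such a $Y$ is constant (Lemma \ref{lm:constant}).

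\begin{theorem}\label{th:extension}
\leavevmode
\begin{enumerate}
\item A very general complete intersection of high degree in the complete flag variety of a semisimple group, for instance in $(\bP^1)^m$, has the extension property.
\item For every regular smooth projective variety $W$ of dimension at least two there is a finite surjective morphism $Y\to W$, inducing an isomorphism of fundamental groups, such that $Y$ is smooth and has the extension property.
\end{enumerate}
\end{theorem}

Both proofs turn the $\bQ$-factoriality of the source into relations among zero-cycles on the target. For Theorem \ref{th:main} we show that a Mori dream space contains curves on which all line bundles become proportional, and that these curves can be chosen to avoid any subset of codimension two (Section \ref{sc:curves}). They can therefore be pushed forward by rational maps. For Theorem \ref{th:extension} we attach to a point of indeterminacy a system of relations in $\CH_0(Y)$ together with a negative semi-definite quadratic form (Section \ref{sc:extension}). In both cases Nori's connectivity theorem lifts the relations to the cohomology of $A$, where they can be analyzed.

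For surfaces the same arguments give the following intrinsic statement.

\begin{theorem}\label{th:surfaces}
Let $S$ be a regular smooth projective surface, and let
\[
\mu\colon\Sym^2\Pic(S)_{\bQ}\to\CH_0(S)_{\bQ}
\]
be the intersection product.
\begin{enumerate}
\item If $S$ is a Mori dream space, then $\mu$ has rank one.
\item If $S$ has Picard number at least two and $\mu$ is injective, then $S$ has the extension property.
\end{enumerate}
\end{theorem}

We do not settle Question \ref{q:main} for arbitrary varieties. See Section \ref{sc:limits} for the limits of the method.

We add some remarks on related work. Besides \cite{Oka}, descent of the Mori dream property was proven for good quotients by B\"aker \cite{Bak}. Cox rings of hypersurfaces were computed under a codimension condition on the irrelevant locus by Hausen \cite{Hau}, Jow \cite{Jow}, and Artebani and Laface \cite{AL}. Our proof of (3)$\Rightarrow$(2) in Theorem \ref{th:main} applies their method to an open subset of $A$. Ottem \cite{Ott} showed that very general hypersurfaces of large bidegree in $\bP^1\times\bP^n$ are not Mori dream spaces. For recent work on hypersurfaces see \cite{ALU,DL}. These results concern the Cox ring of the hypersurface itself, and not those of the varieties which dominate it.

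Spreading out a cycle and applying the connectivity theorem is Nori's method \cite{Nor}; see also \cite[Chapter 8]{Voi}. The idea of testing a divisor by surfaces which meet it in a single point appears in the study of superheight; see \cite{Bre}. The conclusion of Theorem \ref{th:surfaces} (1) is the property which Beauville and Voisin \cite{BV} established for K3 surfaces. Rational maps to a projective variety without rational curves are known to extend when the source is smooth, and more generally when it is log terminal \cite{HM}. The extension property is of a different nature. It fails for every regular smooth projective variety of Picard number one, since the affine cone over such a variety is $\bQ$-factorial.

\subsection*{Conventions and Notations}
We work over $\bC$. Varieties are irreducible, and are projective only when we say so. Cohomology is singular cohomology with rational coefficients. We use the same letter for a divisor, its line bundle and its cohomology class, and we often omit restriction to a subvariety from the notation. For a line bundle $L$ and a one-cycle $z$ we write $L\cdot z$ for the class $c_1(L)\cap z$ in $\CH_0$, and $\deg(L\cdot z)$ for the intersection number.

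\section{Preliminaries on Cox rings and complete intersections}

\subsection{Mori dream spaces}\label{sc:cox}

Let $X$ be a normal projective variety with $\Cl(X)$ finitely generated. Choose a finitely generated group $\Gamma$ of Weil divisors such that $\Gamma_{\bQ}\to\Cl(X)_{\bQ}$ is an isomorphism. As in \cite{Oka}, we call
\[
R=R(X,\Gamma)=\bigoplus_{D\in\Gamma}H^0(X,\cO_X(D))\,t^D
\]
a Cox ring of $X$. The variety $X$ is a Mori dream space if and only if it is $\bQ$-factorial and $R$ is finitely generated \cite[Proposition 2.9]{HK}. For birational questions $\bQ$-factoriality can be ignored, by the following result.

\begin{proposition}[{\cite[Theorem 2.3]{AHL}; see also the last section of \cite{Oka}}]\label{pr:small}
A normal projective variety with finitely generated class group and finitely generated Cox ring is isomorphic in codimension one to a Mori dream space.
\end{proposition}

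Now let $X$ be a Mori dream space of positive dimension, and set $\overline X=\Spec R$. We recall some standard facts; see \cite[Chapter 1]{ADHL}. The relative spectrum of $\bigoplus_{D\in\Gamma}\cO(D)t^D$ over the smooth locus is a torsor
\[
q\colon\widehat X\to X_{\reg}
\]
under the torus $T=\Hom(\Gamma,\bG_m)$. For $D\in\Gamma$, the rational function $t^D$ on $\widehat X$ has divisor $q^*D$. Since $\Gamma$ contains an ample divisor, $\widehat X$ is quasi-affine. Its ring of functions is $R$. Hence $\overline X$ is normal, and $\widehat X$ is an open subset of $\overline X$ whose complement has codimension at least two. In particular $\Cl(\overline X)=\Cl(X)/\Gamma$ is finite, so that $\overline X$ is $\bQ$-factorial.

We call a linear form $\xi\colon\Cl(X)_{\bQ}\to\bQ$ \emph{positive} if it is positive on every non-zero effective divisor. The degree with respect to an ample divisor is an example. After rescaling so that $\xi(\Gamma)\subset\bZ$, a positive form defines a grading of $R$ by non-negative integers, whose part of degree zero is $\bC$. This grading corresponds to a one-parameter subgroup $\bG_m\to T$ which contracts $\overline X$ to a point $o$.

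\begin{lemma}\label{lm:constant}
If $Y$ has the extension property, then every rational map $f\colon X\dashrightarrow Y$ from a Mori dream space is constant.
\end{lemma}

\begin{proof}
The map $f\circ q$ extends to a $T$-invariant morphism $\overline X\to Y$. It is constant, since the closure of every orbit contains $o$.
\end{proof}

\subsection{Very general complete intersections}

Let $A$ be a regular smooth projective variety of dimension $n+h$, where $n\ge2$ and $h\ge1$, and let $H$ be very ample. Put $P=\prod_{i=1}^h|a_iH|$. For a morphism $B\to P$ we denote by $\cY_B\subset A\times B$ the pull-back of the universal complete intersection.

\begin{theorem}[{Nori \cite[Theorem 4]{Nor}}]\label{th:nori}
If all the $a_i$ are sufficiently large, then for every smooth morphism $B\to P$ the restriction map
\[
H^j(A\times B)\to H^j(\cY_B)
\]
is bijective for $j<2n$ and injective for $j=2n$.
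\end{theorem}

In the rest of this section $Y\subset A$ is a very general complete intersection of high degree and dimension $n$. Its class is $aH^h$, where $a=a_1\cdots a_h$. We use Theorem \ref{th:nori} only through the next lemma.

\begin{lemma}\label{lm:lift}
Let $z_1,\dots,z_r$ be one-cycles on $Y$ with rational coefficients. Suppose given finitely many relations
\[
\sum_{i}L_{ji}\cdot z_i=0\quad\text{in }\CH_0(Y)_{\bQ},\qquad L_{ji}\in\Pic(A)_{\bQ}.
\]
Then there are classes $\alpha_1,\dots,\alpha_r\in H^{2n-2}(A)$ such that $\alpha_i|_Y$ is the class of $z_i$ and
\[
\sum_i L_{ji}\,\alpha_i=0\quad\text{in }H^{2n}(A)\text{ for every }j.
\]
\end{lemma}

\begin{proof}
The group $\Pic(A)$ is finitely generated. Fix, independently of $Y$, a countable algebraically closed field $k\subset\bC$ over which $A$ and all its line bundles are defined. Since $Y$ is very general, the corresponding point of $P(\bC)$ lies over the generic point of $P_k$.

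The components of the $z_i$ and the given rational equivalences are defined over a finitely generated extension $K\subset\bC$ of $k(P_k)$. Choose a $k$-variety $B$ with function field $K$. After shrinking $B$, we have a smooth morphism $B\to P_k$, and the family $\cY_B\to B$ is smooth. Shrinking further, each $z_i$ extends to a cycle $\cZ_i$ of codimension $n-1$ on $\cY_B$ whose components are flat over $B$, and
\[
\sum_iL_{ji}\cdot\cZ_i=0\quad\text{in }\CH^n(\cY_B)_{\bQ}.
\]
For the last point we use that the Chow group of the generic fiber is the direct limit of the Chow groups of the families over the open subsets of $B$.

Now extend scalars from $k$ to $\bC$. The inclusion $K\subset\bC$ gives a point $b\in B(\bC)$ over which the fiber is $Y$ and $\cZ_i$ restricts to $z_i$. By Theorem \ref{th:nori} in degree $2n-2$, the class of $\cZ_i$ is the restriction of some $\widetilde\alpha_i\in H^{2n-2}(A\times B)$. By the injectivity in degree $2n$, we have $\sum_iL_{ji}\widetilde\alpha_i=0$. The restrictions $\alpha_i$ of $\widetilde\alpha_i$ to $A\times\{b\}$ have the required properties.
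\end{proof}

\begin{corollary}\label{cr:pic}
If $A$ is toric, then $\Pic(Y)$ is finitely generated and $\Pic(A)_{\bQ}\to\Pic(Y)_{\bQ}$ is an isomorphism.
\end{corollary}

\begin{proof}
Everything follows from the Lefschetz theorem, except for the surjectivity when $n=2$. In this case a divisor on $Y$ is a one-cycle, so by Lemma \ref{lm:lift} its class comes from $H^2(A)=\Pic(A)_{\bQ}$. This suffices since $Y$ is regular.
\end{proof}

\section{Curves of rank one}\label{sc:curves}

\begin{definition}
A \emph{curve of rank one} on a variety $Y$ is a non-constant morphism $g\colon C\to Y$ from a smooth projective curve with the following property: if $L\in\Pic(Y)$ and $\deg g^*L=0$, then $g^*L$ is a torsion element of $\Pic(C)$.
\end{definition}

Rational curves have rank one. For curves of positive genus the condition asks that certain points of the Jacobian be torsion.

\subsection{Existence on Mori dream spaces}

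\begin{proposition}\label{pr:curves}
Let $X$ be a Mori dream space of positive dimension, and $X^\circ\subset X_{\reg}$ an open subset whose complement in $X$ has codimension at least two. Let $\xi$ be a positive linear form on $\Cl(X)_{\bQ}=\Pic(X^\circ)_{\bQ}$. Then there are a curve of rank one $g\colon C\to X^\circ$ and a number $\lambda>0$ such that
\[
\deg g^*D=\lambda\,\xi(D)\quad\text{for all }D\in\Cl(X).
\]
\end{proposition}

\begin{proof}
Grade $R$ by $\xi$ as in Section \ref{sc:cox}, and set $Q=\Proj R$. This is a projective variety of dimension at least $\dim X$. The map $\tau\colon\overline X\setminus\{o\}\to Q$ is a geometric quotient by $\bG_m$ with one-dimensional fibers.

The open subset $q^{-1}(X^\circ)\subset\overline X$ is invariant and does not contain $o$. Its complement has codimension at least two. Hence $q^{-1}(X^\circ)=\tau^{-1}(Q^\circ)$ for an open subset $Q^\circ\subset Q$ whose complement has codimension at least two, and $q$ descends to a surjective morphism $p\colon Q^\circ\to X^\circ$.

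Take $D\in\Gamma$ with $\xi(D)=0$. Then $t^D$ is $\bG_m$-invariant, so it is a rational function on $Q$. If $u$ is an equation of $D$ on an open subset $U\subset X^\circ$, then $t^D/u$ is an invariant unit on $q^{-1}(U)$, hence a unit on $p^{-1}(U)$. Thus $p^*D$ is principal. It follows that
\begin{equation}\label{eq:kernel}
\ker\xi\subset\ker\bigl(p^*\colon\Cl(X)_{\bQ}\to\Pic(Q^\circ)_{\bQ}\bigr).
\end{equation}

Next choose a very ample $D_0\in\Gamma$ and a non-zero section $s$ of $\cO_X(D_0)$, with divisor $G$. By intersecting general members of a very ample linear system on $Q$, we find a complete irreducible curve in $Q^\circ$ which is not contained in $p^{-1}(G)$. (If $\dim Q=1$, we take $Q=Q^\circ$ itself.) Let $C$ be its normalization and $g\colon C\to X^\circ$ the induced map.

As an element of $R$, the section $s$ has positive degree. Its zero locus in $Q$ therefore has affine complement, and so meets our curve. On $Q^\circ$ this locus is $p^{-1}(G)$. Hence $\deg g^*D_0>0$. Together with \eqref{eq:kernel}, this proves all the assertions.
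\end{proof}

Let $f\colon X\dashrightarrow Y$ be a rational map to a projective variety. It is defined on some $X^\circ$ as above, and so induces a homomorphism $f^*\colon\Pic(Y)\to\Pic(X^\circ)=\Cl(X)$.

\begin{corollary}\label{cr:curves}
Let $f\colon X\dashrightarrow Y$ be a non-constant rational map from a Mori dream space to a projective variety, and let $\xi$ be a positive linear form on $\Cl(X)_{\bQ}$. Then there are a curve of rank one $g\colon C\to Y$ and $\lambda>0$ such that $\deg g^*L=\lambda\,\xi(f^*L)$ for all $L\in\Pic(Y)$.
\end{corollary}

\begin{proof}
Compose the curve of Proposition \ref{pr:curves} with $f$. If $L$ is very ample, then $f^*L$ is represented by a non-zero effective divisor. Hence $\xi(f^*L)>0$, and the composition is non-constant.
\end{proof}

\subsection{An obstruction on complete intersections}

\begin{proposition}\label{pr:obstruction}
Let $Y$ be a very general complete intersection of high degree and codimension $h$ in a regular smooth projective variety $A$, and let $g\colon C\to Y$ be a curve of rank one. Let $L_1,\dots,L_k\in\Pic(A)$, where $k\le h+1$, and suppose that $L_1\cdots L_k=0$ in $H^{2k}(A)$. Then $\deg g^*L_i=0$ for some $i$.
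\end{proposition}

\begin{proof}
Set $z=g_*[C]$ and $\gamma_i=\deg g^*L_i/\deg g^*H$. Since $g$ has rank one, $g^*(L_i-\gamma_iH)=0$ in $\Pic(C)_{\bQ}$. By the projection formula,
\[
(L_i-\gamma_iH)\cdot z=0\quad\text{in }\CH_0(Y)_{\bQ}.
\]
Lemma \ref{lm:lift} gives a class $\alpha$ on $A$ which restricts to the class of $z$ and satisfies $L_i\alpha=\gamma_iH\alpha$ for all $i$. Therefore
\[
0=a\int_AL_1\cdots L_kH^{h+1-k}\alpha=\gamma_1\cdots\gamma_k\cdot a\int_AH^{h+1}\alpha=\gamma_1\cdots\gamma_k\deg g^*H .
\]
Since $\deg g^*H>0$, one of the $\gamma_i$ is zero.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

For a ray $\rho$ of $\Sigma$, let $u_\rho\in N$ be its primitive generator and $D_\rho\subset A$ the invariant prime divisor. Let $M$ be the dual lattice of $N$. Since $Y$ is general, it meets the open torus and the open orbit of every $D_\rho$. The implication (2)$\Rightarrow$(1) is trivial.

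\subsection{From a dominant map to the fan}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Let $f\colon X\dashrightarrow Y$ be dominant, with $X$ a Mori dream space. Each $f^*D_\rho$ is a well-defined effective Weil divisor on $X$. We show that
\[
I=\{\rho\mid f^*D_\rho\neq0\}
\]
satisfies condition (3).

By Corollary \ref{cr:curves} there is a curve of rank one $g\colon C\to Y$ with $\deg g^*D_\rho>0$ for every $\rho\in I$. Suppose that a subset $J\subset I$ with at most $h+1$ elements does not span a cone of $\Sigma$. Since $\Sigma$ is simplicial, $\bigcap_{\rho\in J}D_\rho$ is then empty, so $\prod_{\rho\in J}D_\rho=0$ in $H^*(A)$. This contradicts Proposition \ref{pr:obstruction}.

Next suppose that $I$ does not span $N_{\bR}$ as a convex cone. Then there is a non-zero $m\in M$ with $\langle m,u_\rho\rangle\ge0$ for all $\rho\in I$. The pull-back of the character $\chi^m$ to $X$ has the effective divisor
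\[
\sum_{\rho\in I}\langle m,u_\rho\rangle f^*D_\rho,
\]
so it is a non-zero constant. As $f$ is dominant, $\chi^m$ is a non-zero constant on $Y$. On the other hand $\Sigma$ is complete, so it has a ray $\rho'$ with $\langle m,u_{\rho'}\rangle>0$. The function $\chi^m$ is regular and vanishes along the open orbit of $D_{\rho'}$, and $Y$ meets this orbit. This is a contradiction.
\end{proof}

\subsection{From the fan to a birational model}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Let $I$ be as in (3), and put
\[
U=A\setminus\bigcup_{\rho\notin I}D_\rho,\qquad Y_U=Y\cap U.
\]
Then $U$ is the smooth toric variety given by the cones of $\Sigma$ all of whose rays lie in $I$. Since $I$ spans $N_{\bR}$ as a convex cone, $H^0(U,\cO_U)=\bC$.

We first compute the sections on $Y_U$ of the line bundles of $U$. Let $Z\subset\bA^I$ be the union of the coordinate subspaces $\{x_\rho=0\text{ for all }\rho\in J\}$, where $J$ runs over the subsets of $I$ which do not span a cone. By \cite{Cox}, $\bA^I\setminus Z$ is a torsor over $U$ under $G=\Hom(\Pic(U),\bG_m)$, and
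\[
\bC[x_\rho\mid\rho\in I]=\bigoplus_{L\in\Pic(U)}H^0(U,L).
\]
Condition (3) says that $Z$ has codimension at least $h+2$.

The equations of $Y$, restricted to $U$, are thus homogeneous polynomials $F_1,\dots,F_h$. Let $\overline Y\subset\bA^I$ be the subscheme which they define, and $S$ its coordinate ring. Every irreducible component of $\overline Y$ has codimension at most $h$, so none of them lies in $Z$. Moreover $\overline Y\setminus Z$ is a $G$-torsor over $Y_U$, so it has pure codimension $h$. Hence $\overline Y$ is a complete intersection, and $\overline Y\cap Z$ has codimension at least two in it. Since $\overline Y$ is Cohen--Macaulay, we obtain
\[
S=H^0(\overline Y\setminus Z,\cO)=\bigoplus_{L\in\Pic(U)}H^0(Y_U,L).
\]
In particular $H^0(Y_U,\cO)=S_0=\bC$.

Let $\Gamma$ be a finitely generated monoid of torus invariant divisors on $U$. Then
\begin{equation}\label{eq:fg}
\bigoplus_{D\in\Gamma}H^0(Y_U,\cO(D))\simeq(S\otimes\bC[\Gamma])^G,
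\end{equation}
where the monomial of $\bC[\Gamma]$ indexed by $D$ is given the degree $-[D]\in\Pic(U)$. Since $G$ is reductive, the ring \eqref{eq:fg} is finitely generated.

We may take $H$ to be torus invariant. Applying \eqref{eq:fg} to $\bZ_{\ge0}H$, we see that
\[
Y'=\Proj\bigoplus_{m\ge0}H^0(Y_U,\cO(mH))
\]
is a normal projective variety. Since $H$ is ample on $Y_U$, the natural map $Y_U\to Y'$ is an open immersion. For sufficiently divisible $m>0$ the sheaf $\cO_{Y'}(m)$ is an ample line bundle which extends $\cO(mH)$, and by construction all its sections over $Y_U$ extend to $Y'$. If $Y'\setminus Y_U$ contained a prime divisor $E$, then $\cO_{Y'}(E)\otimes\cO_{Y'}(m)$ would be globally generated for large $m$. This would give a section over $Y_U$ with a pole along $E$, which is impossible. Therefore $Y'\setminus Y_U$ has codimension at least two.

It follows that $\Cl(Y')=\Pic(Y_U)$ is a quotient of $\Pic(Y)$. By Corollary \ref{cr:pic} it is finitely generated, and there are invariant divisors on $U$ whose restrictions form a basis of $\Cl(Y')_{\bQ}$. If $\Gamma$ is the group which they generate, then \eqref{eq:fg} is a Cox ring of $Y'$. By Proposition \ref{pr:small}, $Y'$ is birational to a Mori dream space, and hence so is $Y$.
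\end{proof}

\begin{remark}\label{rm:itself}
If $f$ is the identity of $Y$, the set $I$ in the first proof consists of all the rays. Conversely, if the set of all rays satisfies (3), the second proof gives $Y'=Y$. So the case in which $Y$ itself is a Mori dream space corresponds to this choice of $I$.
\end{remark}

\section{Extension of rational maps}\label{sc:extension}

\subsection{Cycles attached to a point of indeterminacy}

\begin{proposition}\label{pr:local}
Let $Y$ be a regular smooth projective variety, and $\pi\colon Y\to B$ a morphism to a projective variety. Let $\varphi\colon V\dashrightarrow Y$ be a rational map from a normal $\bQ$-factorial variety, and suppose that $\pi\circ\varphi$ is not a morphism. Then there is a linear map $z\colon\Pic(Y)_{\bQ}\to\CH_1(Y)_{\bQ}$ with the following properties.
\begin{enumerate}
\item $L\cdot z(L')=L'\cdot z(L)$ in $\CH_0(Y)_{\bQ}$ for all $L,L'$.
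\item $\deg(L\cdot z(L))\le0$ for all $L$, and equality implies $z(L)=0$.
\item If $L$ is the pull-back of an ample line bundle on $B$, then $\deg(L\cdot z(L))<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset V$ be the indeterminacy locus of $\varphi$. It has codimension at least two. Choose a closed point $x\in Z$ at which $\pi\circ\varphi$ is not defined. The group $\Pic(Y)$ is finitely generated and $V$ is $\bQ$-factorial. So after replacing $V$ with an affine neighborhood of $x$, we may assume that $\varphi^*L$ is torsion on $V\setminus Z$ for every $L\in\Pic(Y)$.

Cutting $V$ by $\dim V-2$ suitable functions which vanish at $x$, we find an irreducible surface through $x$ whose intersection with $Z$ has $x$ as an isolated point. Let $S$ be its normalization and $x'\in S$ a point over $x$. Shrink $S$ so that $S\setminus\{x'\}$ is smooth and maps to $V\setminus Z$. Take a resolution $\sigma\colon\widetilde S\to S$ which is an isomorphism over $S\setminus\{x'\}$, such that $F=\sigma^{-1}(x')$ is a curve and $\varphi$ induces a morphism $\psi\colon\widetilde S\to Y$.

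For $L\in\Pic(Y)_{\bQ}$, the class $\psi^*L$ vanishes on $\widetilde S\setminus F$. Hence
\[
\psi^*L\sim_{\bQ}E_L
\]
for a $\bQ$-divisor $E_L$ supported on $F$. The intersection form on the components of $F$ is negative definite \cite{Mum}, so $E_L$ is unique and depends linearly on $L$. Since $F$ is proper, we can define
\[
z(L)=(\psi|_F)_*E_L.
\]

By the commutativity of the intersection of Cartier divisors \cite[Theorem 2.4]{Ful}, which holds in the Chow group of the intersection of the supports, we have
\[
c_1(\psi^*L)\cap[E_{L'}]=E_L\cdot[E_{L'}]=E_{L'}\cdot[E_L]=c_1(\psi^*L')\cap[E_L]
\]
in $\CH_0(F)_{\bQ}$. Pushing forward to $Y$ gives (1). Similarly $\deg(L\cdot z(L))$ is the self-intersection number of $E_L$, so (2) follows from negative definiteness.

For (3) we have to show that $E_L\ne0$. Replacing $L$ with a multiple, we may assume that $L=\pi^*\cO(1)$ for an embedding $B\subset\bP^r$, and that $\varphi^*L$ has a nowhere vanishing section $e$ on $V\setminus Z$. The homogeneous coordinates pull back to sections $s_0e,\dots,s_re$. The functions $s_i$ extend to $V$ by normality. All of them vanish at $x$, because $\pi\circ\varphi$ is not defined there. So their pull-backs to $\widetilde S$ vanish along $F$. But the sections $s_ie$ generate $\psi^*L$ on $\widetilde S$. Hence $e$, regarded as a rational section of $\psi^*L$, has a pole along every component of $F$. Its divisor is $E_L$, so $E_L\neq0$.
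\end{proof}

\subsection{Proof of Theorem \ref{th:extension}}

We prove a more general statement.

\begin{theorem}\label{th:squares}
Let $Y$ be a very general complete intersection of high degree in a regular smooth projective variety $A$. Suppose that $L_1,\dots,L_r\in\Pic(A)_{\bQ}$ satisfy
\[
L_1^2+\dots+L_r^2=0\quad\text{in }H^4(A).
\]
Let $\pi\colon Y\to B$ be a morphism to a projective variety such that the pull-back of some ample line bundle lies in the $\bQ$-span of the $L_i|_Y$. Then for every rational map $\varphi\colon V\dashrightarrow Y$ from a normal $\bQ$-factorial variety, $\pi\circ\varphi$ is a morphism.
\end{theorem}

\begin{proof}
Suppose not, and take $z$ as in Proposition \ref{pr:local}. By (1) of that proposition,
\[
H\cdot z(L_i)=L_i\cdot z(H)\quad\text{in }\CH_0(Y)_{\bQ}.
\]
Lemma \ref{lm:lift} gives classes $\alpha_i$ and $\beta$ on $A$, which restrict to the classes of $z(L_i)$ and $z(H)$, such that $H\alpha_i=L_i\beta$. Since the codimension $h$ of $Y$ is at least one,
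\[
\deg(L_i\cdot z(L_i))=a\int_AL_i\,\alpha_i\,H^h=a\int_AL_i^2\,\beta\,H^{h-1}.
\]
The sum of these numbers over $i$ is zero. By Proposition \ref{pr:local} (2) each of them is zero, and $z(L_i)=0$ for all $i$. Thus $z$ vanishes on the span of the $L_i|_Y$, which contradicts Proposition \ref{pr:local} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:extension}]
(1) Let $A$ be the complete flag variety of a semisimple group, and let $L_\theta$ be the line bundle attached to a root $\theta$. The $L_\theta$ span $\Pic(A)_{\bQ}$. The quadratic expression $\sum_\theta\theta^2$ is invariant under the Weyl group. By Borel's presentation of $H^*(A)$ as the algebra of coinvariants, $\sum_\theta L_\theta^2=0$. Now apply Theorem \ref{th:squares} to the identity map of $Y$.

(2) Let $n=\dim W$ and $A=W\times(\bP^1)^n$. Take a very general complete intersection $Y\subset A$ of high degree and codimension $n$. By the Lefschetz theorem, $\pi_1(Y)\simeq\pi_1(A)\simeq\pi_1(W)$.

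We check that the projections of $Y$ to $W$ and to $(\bP^1)^n$ are finite. Both projections of $A$ have bases and fibers of dimension $n$. Containing a given subvariety of positive dimension imposes at least $a_i+1$ conditions on $|a_iH|$, and we may assume $a_i\ge n$. By counting dimensions, the $i$-th hypersurface therefore contains no component of dimension $n-i+1$ of any fiber of the intersection of the previous ones. After $n$ steps all fibers are finite. In particular $Y\to W$ is finite and surjective.

Let $\pi\colon Y\to(\bP^1)^n$ be the second projection, and $L_i$ the pull-back of $\cO(1)$ from the $i$-th factor. Since $L_i^2=0$, Theorem \ref{th:squares} shows that $\pi\circ\varphi$ is a morphism for every $\varphi\colon V\dashrightarrow Y$ with $V$ normal and $\bQ$-factorial. The closure of the graph of $\varphi$ then lies in $V\times_{(\bP^1)^n}Y$. It is thus finite and birational over the normal variety $V$, and so $\varphi$ is a morphism.
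\end{proof}

\section{Examples}

In this section $Y\subset A$ is a very general complete intersection of high degree, of dimension $n$ and codimension $h$.

\begin{example}
Let $A=\bP^{n_1}\times\dots\times\bP^{n_r}$. The only set of rays which spans $N_{\bR}$ as a convex cone is the set of all rays. The minimal subsets which do not span a cone have $n_1+1,\dots,n_r+1$ elements. By Theorem \ref{th:main} and Remark \ref{rm:itself} there are only two possibilities. If $n_i>h$ for all $i$, then $Y$ is a Mori dream space. Otherwise $Y$ is not dominated by any Mori dream space.
\end{example}

\begin{example}
Let $A$ be the blow-up of $\bP^{n+h}$ along a linear subspace of codimension $c\ge2$. Its rays are those of $\bP^{n+h}$, generated by $u_0,\dots,u_{n+h}$, together with the one generated by $u=u_1+\dots+u_c$. The minimal subsets which do not span a cone are
\[
\{u_1,\dots,u_c\}\quad\text{and}\quad\{u,u_0,u_{c+1},\dots,u_{n+h}\}.
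\]
A set of rays spans $N_{\bR}$ as a convex cone if and only if it contains $u_0,\dots,u_{n+h}$. We obtain three cases.
\begin{itemize}
\item If $c\le h+1$, then $Y$ is not dominated by any Mori dream space.
\item If $h+2\le c\le n$, then $Y$ is a Mori dream space.
\item If $c\ge h+2$ and $c>n$, then $Y$ is birational to a Mori dream space but is not one itself.
\end{itemize}
\end{example}

\begin{example}
Suppose that $A$ is regular and has a surjective morphism to $\bP^1$, and let $\pi\colon Y\to\bP^1$ be the induced pencil. Theorem \ref{th:squares} applies with $r=1$. Hence this pencil has no base points on any normal $\bQ$-factorial variety which dominates $Y$. Arguing as in Lemma \ref{lm:constant}, we see that the image of every rational map from a Mori dream space to $Y$ lies in a fiber of $\pi$.
\end{example}

\section{Amplifications}

\subsection{Surfaces}

On a surface one-cycles are divisors, and the relations of Sections \ref{sc:curves} and \ref{sc:extension} can be used without an ambient variety.

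\begin{proof}[Proof of Theorem \ref{th:surfaces}]
(1) Let $D$ be an ample divisor on $S$. Apply Proposition \ref{pr:curves} to the form $\xi(L)=\deg(L\cdot D)$. We obtain a curve of rank one $g\colon C\to S$ such that $g_*[C]$ is numerically equivalent to a positive rational multiple of $D$. Since $S$ is regular, the same holds for $\bQ$-linear equivalence. Therefore
\[
\Pic(S)_{\bQ}\cdot D=g_*g^*\Pic(S)_{\bQ}
\]
is a line in $\CH_0(S)_{\bQ}$. The lines attached to two ample divisors $D$ and $D'$ coincide, because both contain the non-zero class $D\cdot D'$. As the ample divisors span $\Pic(S)_{\bQ}$, this line is the image of $\mu$.

(2) Suppose that $S$ does not have the extension property. Proposition \ref{pr:local}, applied to the identity of $S$, gives an endomorphism $z$ of $\Pic(S)_{\bQ}=\CH_1(S)_{\bQ}$. Since $\mu$ is injective, the identity $L\,z(L')=L'\,z(L)$ holds in the polynomial ring $\Sym\Pic(S)_{\bQ}$. If $L$ and $L'$ are linearly independent, unique factorization shows that $z(L)$ is a multiple of $L$. Thus every non-zero vector is an eigenvector, and $z$ is multiplication by a constant $c$. Then
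\[
\deg(L\cdot z(L))=c\deg(L\cdot L).
\]
Taking $L$ ample, we get $c<0$ from Proposition \ref{pr:local} (3). By the Hodge index theorem there is also an $L$ with negative self-intersection, and this contradicts Proposition \ref{pr:local} (2).
\end{proof}

\begin{corollary}
Let $A$ be a smooth projective toric variety of Picard number at least two such that $\Sym^2H^2(A)\to H^4(A)$ is injective, for instance $\bP^r\times\bP^s$ with $r,s\ge2$. Then a very general complete intersection surface $S\subset A$ of high degree has the extension property.
\end{corollary}

\begin{proof}
By Corollary \ref{cr:pic}, an element of $\ker\mu$ can be written as $\sum_iL_iL_i'$ with $L_i,L_i'\in\Pic(A)_{\bQ}$. Apply Lemma \ref{lm:lift} to the one-cycles $L_i'|_S$. Since $H^2(A)\to H^2(S)$ is injective, the resulting classes are $\alpha_i=L_i'$. Hence $\sum_iL_iL_i'=0$ in $H^4(A)$. So $\mu$ is injective, and Theorem \ref{th:surfaces} (2) applies.
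\end{proof}

\subsection{Arbitrary varieties}\label{sc:limits}

Corollary \ref{cr:curves} and Proposition \ref{pr:local} make no genericity assumption. The hypothesis that $Y$ be very general is needed to show that the resulting relations in $\CH_0(Y)$ cannot hold. This part of the argument is not expected to work over $\overline{\bQ}$. Indeed the conjectures of Bloch and Beilinson predict that on a regular smooth projective variety over $\overline{\bQ}$ every zero-cycle of degree zero defined over $\overline{\bQ}$ is torsion. We do not know whether every such variety is dominated by a Mori dream space.

The birational model in Theorem \ref{th:main} is built from the ambient toric variety. The dominating Mori dream space serves only to select the set $I$. For varieties outside this class, the second part of Question \ref{q:main} is left open.

\end{document}
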